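\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\let\labelindent\relax
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Main Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

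\begin{document}
\title{Globally identifiable reparametrization of ODE models is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the parameters of a differential model cannot be recovered from its inputs and outputs, one tries to replace the model by an equivalent one whose coefficients can be recovered. Such a globally identifiable reparametrization always exists for linear models. For nonlinear models, it may fail to exist, and the available algorithms decide its existence only in special cases.

In this paper, we prove that no algorithm decides it in general, whether the ground field is $\Q$, $\overline{\Q}$, $\RR$, or $\CC$. This holds already for polynomial models with three parameters, one output, no inputs, and a fixed number of states, in which two parameters are identifiable and the third is identifiable up to sign. The problem is also undecidable for quadratic models with three parameters. Over $\Q$, an algorithm for models with a single parameter would solve Hilbert's tenth problem for the rational numbers. The main step is a construction that, at the cost of one extra parameter, turns the solvability of an arbitrary homogeneous equation into the unirationality of a variety.
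\end{abstract}

\section{Introduction}

\subsection{Background}
A function of the parameters of an ODE model is structurally globally identifiable (below, just ``identifiable'') if generic noise-free input-output data determine its value. Many models used in practice have parameters that are not identifiable. Fitting such a model can return values far from the true ones, even if only finitely many values agree with the data. When additional measurements are not available, the standard remedy is to rewrite the model in terms of quantities that are identifiable (see~\cite{survey} for a survey).

\subsubsection{How a model is reparametrized}
We recall the approach via input-output equations on the two-compartment model from~\cite{OPT}:
\begin{equation}\label{eq:2comp}
\begin{cases}
x_1'=-(a_{01}+a_{21})x_1+a_{12}x_2+u,\\
x_2'=a_{21}x_1-a_{12}x_2,\\
y=x_2.
\end{cases}
\end{equation}
\begin{enumerate}[label=\textbf{(\arabic*)}]
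\item Eliminate the states. For~\eqref{eq:2comp}, this gives $y''+\beta_1y'+\beta_2y=\beta_3u$, where
\[
\beta_1=a_{01}+a_{12}+a_{21},\qquad \beta_2=a_{01}a_{12},\qquad \beta_3=a_{21}.
\]
\item Find the identifiable functions. For a linear model with one output, they form the field generated by the coefficients of this equation~\cite[Theorem~1]{OPT}. Here the field is $\CC(\beta_1,\beta_2,\beta_3)$, and it contains neither $a_{01}$ nor $a_{12}$.
\item Find a model with coefficients in this field and with the same input-output equation. Here one can take
\[
w_1'=w_2,\qquad w_2'=-\beta_2w_1-\beta_1w_2+\beta_3u,\qquad y=w_1.
\]
\end{enumerate}
The first two steps can be performed algorithmically for every model with rational right-hand side~\cite{allident}. This paper is about the third.

\subsubsection{What is known about the third step}
\begin{itemize}
\item For linear compartment models, reparametrizations by scaling the states are studied in~\cite{MS14,BD16}. Without the restriction to scalings, every linear model has a globally identifiable reparametrization~\cite{MOS}.
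\item Every rational model has a \emph{locally} identifiable reparametrization, whose coefficients are algebraic over those of the input-output equations, and it can be computed~\cite{OPPS,MOS}. A globally identifiable one need not exist~\cite[Section~IV.A]{OPPS}.
\item A globally identifiable reparametrization can be found if there is one whose Lie derivatives involve only the monomials that occur for the original model~\cite[Theorem~1]{MOS}.
\item For input-output equations of order one, a criterion for existence is given in~\cite{FOS}. The approach is extended there to higher orders, where it requires testing whether a variety can be parametrized over a given field.
\end{itemize}
The connection between realizations of an input-output equation and parametrizations of a variety goes back to~\cite{Forsman}; see also~\cite{PP}.

\subsection{The problem}
A search will eventually find a reparametrization if there is one. If the search has not succeeded, the modeler needs to know whether to continue or to change the experiment. This leads to \textbf{the reparametrization problem}:
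\begin{quote}
\emph{given an ODE model with rational right-hand side, decide whether there is a model with identifiable coefficients and the same input-output equations.}
\end{quote}

\subsection{Our results}
\emph{The first part} of our results shows that this problem is undecidable (Main Result~\ref{main1}). The models used in the proof are polynomial and have three parameters $a_1,a_2,b$. Their identifiability is known in advance: the field of identifiable functions is generated by $a_1,a_2,b^2$. Thus, it is undecidable whether a single sign ambiguity can be removed. The result is also insensitive to the details of the definition. Each of our models either has a polynomial reparametrization with the same number of states or has no rational reparametrization with any number of states.

\emph{The second part} shows how early the difficulty begins. Over $\Q$, which is the setting of~\cite{MOS}, the problem for one parameter is at least as hard as Hilbert's tenth problem for $\Q$ (Main Result~\ref{main2}). The existence theorem for linear models has no algorithmic analogue in degree two (Main Result~\ref{main3}).

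Our source of undecidability is Hilbert's tenth problem for $\CC(a_1,a_2)$, which is unsolvable by a theorem of Kim and Roush~\cite{KR}. This theorem does not apply directly, for two reasons. First, the variety attached to a model is very special, because the model itself parametrizes it. Second, a reparametrization requires a parametrization of this variety over a smaller field, which is much more than one rational point. The main new ingredient, Proposition~\ref{prop:uni}, overcomes both obstacles.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:main} gives short statements of the results, and Section~\ref{sec:ex} illustrates them. The detailed statements and proofs are in Section~\ref{sec:proofs}. Three general facts about models and function fields are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}
Throughout, the ground field $k$ is one of $\Q$, $\overline{\Q}$, $\RR$, and $\CC$. The models given to an algorithm have rational numerical coefficients, and $k$ specifies which numbers may appear in a reparametrization.

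\subsection{Models and identifiability}
Let $L\supset k$ be a field. A \emph{model over $L$} is a system
\begin{equation}\label{eq:sigma}
\Sigma=\begin{cases}\bx'=\mathbf{f}(\bx,\bu),\\ \by=\mathbf{g}(\bx,\bu),\end{cases}
\end{equation}
where $\bx$, $\by$, and $\bu$ are finite tuples of states, outputs, and inputs, and the entries of $\mathbf f$ and $\mathbf g$ belong to $L(\bx,\bu)$. The tuple $\bu$ may be empty. A \emph{model with parameters $\bm\mu$} is a model over $L=k(\bm\mu)$.

\begin{notation}[Differential field and ideal of a model]
\begin{enumerate}[(a)]
\item[]
\item The \emph{differential field of $\Sigma$} is $L(\bx,\bu,\bu',\bu'',\ldots)$ with the derivation that vanishes on $L$ and sends $\bx$ to $\mathbf f$. We identify $\by$ with $\mathbf g$ in this field.
\item For a subfield $K\subset L$, we write $K\langle\by,\bu\rangle$ for the subfield generated over $K$ by $\by$, $\bu$, and all their derivatives.
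\item $L\{\by,\bu\}$ is the ring of differential polynomials in the outputs and inputs, and $J_\Sigma\subset L\{\by,\bu\}$ is the ideal of those that vanish in the differential field of $\Sigma$.
\item If there is one output and no input, then $J_\Sigma$ is determined by its irreducible element of the least order, called \emph{the input-output equation}.
\end{enumerate}
\end{notation}

\begin{definition}[Identifiability]
Let $\Sigma$ be a model with parameters $\bm\mu$, and let $L=k(\bm\mu)$.
\begin{enumerate}[(a)]
\item The \emph{field of identifiable functions} is $L\cap k\langle\by,\bu\rangle$.
\item The \emph{field of IO-identifiable functions} is the smallest field $K$ with $k\subset K\subset L$ such that $J_\Sigma$ is generated by $J_\Sigma\cap K\{\by,\bu\}$.
\end{enumerate}
\end{definition}

For $k=\CC$, part~(a) is equivalent to the analytic definition of identifiability~\cite[Proposition~3.4]{HOPY}. The two fields can be different~\cite{OPT}, but they coincide for all the models that we construct. A \emph{rational first integral} of $\Sigma$ is an element of its differential field that has zero derivative and does not belong to $L$.

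\subsection{Reparametrizations}
\begin{definition}[cf.~\cite{MOS,FOS}]\label{def:rep}
Let $K$ be the field of IO-identifiable functions of $\Sigma$. A \emph{globally identifiable reparametrization} of $\Sigma$ is a model $\widetilde\Sigma$ over $K$, with the same inputs and outputs and any number of states, such that $J_{\widetilde\Sigma}$ generates $J_\Sigma$.
\end{definition}

\begin{remark}
As in~\cite{MOS,FOS}, the new model has the form~\eqref{eq:sigma}, with no algebraic constraints on its states, and the new states are not required to be rational functions of the old ones. In~\cite{MOS}, the new right-hand sides may also involve derivatives of the inputs. Our proofs apply to that variant without change.
\end{remark}

A \emph{rational extension} of a field $K$ is a finitely generated purely transcendental extension. An extension of $K$ is \emph{unirational over $K$} if it has a $K$-embedding into a rational extension of $K$. A variety is unirational if its function field is. A \emph{form} is a homogeneous polynomial, and a \emph{zero} of a form always means a nonzero vector at which the form vanishes.

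\begin{notation}[Parameters of our models]\label{not:par}
Let $\lambda\geqslant0$, and assume that $k\in\{\Q,\RR\}$ if $\lambda=0$. Our models have parameters $\ba=(a_1,\ldots,a_\lambda)$ and $b$. Put
\[
K_0=k(\ba),\qquad K=k(\ba,b^2),\qquad L=k(\ba,b).
\]
Let $c=a_1$ if $\lambda\geqslant1$ and $c=-1$ if $\lambda=0$, so that $c$ is not a square in $K_0$. Put $s=b^2-c$. Then $K=K_0(s)$.
\end{notation}

\section{Main results}\label{sec:main}
We state the results briefly here. Section~\ref{sec:proofs} has the full versions.

\begin{thm}[see Theorem~\ref{thm:1}]\label{main1}
There is no algorithm that decides whether a given model has a globally identifiable reparametrization. This remains true for polynomial models with integer coefficients, three parameters, one output, no inputs, and a fixed number of states.
\end{thm}

\begin{thm}[see Theorem~\ref{thm:2}]\label{main2}
An algorithm for polynomial models with $\lambda+1$ parameters would decide whether a system of forms has a common zero over $k(a_1,\ldots,a_\lambda)$. For $k=\Q$, an algorithm for polynomial models with one parameter would solve Hilbert's tenth problem for $\Q$.
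\end{thm}

The unsolvability of Hilbert's tenth problem for $\Q$ has been announced in the preprint~\cite{H10Q}. Granting that result, the reparametrization problem over $\Q$ is undecidable for one parameter, which is the least possible number. None of our proofs uses~\cite{H10Q}.

\begin{problem}
For $k=\CC$, is the reparametrization problem decidable for models with one or two parameters?
\end{problem}

\begin{thm}[see Theorem~\ref{thm:3}]\label{main3}
The reparametrization problem is undecidable for models with three parameters, one input, and one output, in which the output is a sum of states and the right-hand sides are polynomials of total degree at most two.
\end{thm}

The following corollaries are proved in Section~\ref{sec:cor}. The first shows that no computable choice of the size of an ansatz makes a search complete.

\begin{corollary}\label{cor:bound}
Let $k\in\{\overline\Q,\RR,\CC\}$, and consider models whose field of IO-identifiable functions is $k(a_1,a_2,b^2)$. There is no computable function $B$ with the following property: if $\Sigma$ has a globally identifiable reparametrization, then it has one with at most $B(\Sigma)$ states whose numerators and denominators have total degree at most $B(\Sigma)$ in all the variables, including $a_1,a_2,b^2$.
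\end{corollary}

\begin{corollary}\label{cor:uni}
Let $K=k(a_1,a_2,a_3)$. For data defined over $\Q(a_1,a_2,a_3)$, neither of the following is decidable:
\begin{enumerate}[(1)]
\item whether an irreducible differential polynomial in $y$ is the input-output equation of a model over $K$;
\item whether a variety is unirational over $K$, even if it is known to be rational over $K(\sqrt{a_3})$.
\end{enumerate}
\end{corollary}

\section{Examples}\label{sec:ex}

\subsection{How arithmetic obstructs a reparametrization}
Consider the model
\begin{equation}\label{eq:conic}
x'=bx,\qquad y=x+\frac ax.
\end{equation}
We have $y''=b^2y$ and $(y')^2=b^2(y^2-4a)$, so $a$ and $b^2$ are identifiable. The substitution $b\mapsto-b$, $x\mapsto a/x$ fixes $y$ and all its derivatives, so $b$ is not. By Lemma~\ref{lem:sign} from the appendix, a globally identifiable reparametrization would give a solution of
\[
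4a=y^2-b^2\,(y'/b^2)^2
\]
in a rational extension of $k(a,b^2)$. The right-hand side has even order at $a=0$, because $b^2$ is not a square in the residue field. The left-hand side has order one. Hence there is no such reparametrization (cf.~\cite[Section~IV.A]{OPPS}).

If we put $a=1$ in~\eqref{eq:conic}, then the obstruction disappears. The substitution $x=(w+b)/(w-b)$ gives
\[
w'=\frac{b^2-w^2}{2},\qquad y=2\,\frac{w^2+b^2}{w^2-b^2}.
\]
Our construction couples many symmetries of the form $x\mapsto a/x$.

\subsection{Encoding a homogeneous equation}
Proposition~\ref{prop:model} attaches a polynomial model $\Sigma_\Phi$ to each form $\Phi$.

\subsubsection{One parameter}
Selmer's form $\Phi=3X_1^3+4X_2^3+5X_3^3$ has real zeros and no rational zeros~\cite{Selmer}. Thus, the one-parameter model $\Sigma_\Phi$ has a globally identifiable reparametrization for $k=\RR$ and has none for $k=\Q$.

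\subsubsection{Two parameters}
The form $\Phi=X_1^3+a_1X_2^3+a_1^2X_3^3$ has no zero over $\CC(a_1)$, since the orders of its terms at $a_1=0$ are distinct modulo $3$. Thus, the two-parameter model $\Sigma_\Phi$ has no globally identifiable reparametrization even for $k=\CC$.

\section{Proofs}\label{sec:proofs}

\subsection{An undecidable family of forms}\label{sec:forms}
In this subsection, $\lambda=2$, so $K_0=k(a_1,a_2)$. We need a version of the theorem of Kim and Roush for homogeneous equations of a fixed size, so solutions at infinity have to be controlled. The method is known: the twisted elliptic curves are due to Denef~\cite{Denef}, and the use of two such curves together with a quadratic form is due to Kim and Roush~\cite{KR} (see also Eisentr\"ager~\cite{Eis}). We give the argument in the form that we need.

Let $k'=k(\sqrt{-1})$. Define a quadratic form $q$ by
\[
q=W_1^2\quad\text{if }k\neq\Q,\qquad q=W_1^2-2W_2^2-5W_3^2+10W_4^2\quad\text{if }k=\Q.
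\]

\begin{lemma}\label{lem:q}
The form $q$ has no zero over $k'$. If $F$ is the function field of a curve over $k'$ and $g,\tilde g\in F^*$, then
\begin{equation}\label{eq:pf}
q(\bw_1)+g\,q(\bw_2)+\tilde g\,q(\bw_3)+g\tilde g\,q(\bw_4)
\end{equation}
has a zero over $F$.
\end{lemma}

\begin{proof}
If $k\ne\Q$, then $k'$ is algebraically closed. The first claim is clear, and the second follows from Tsen's theorem.

Let $k=\Q$. Then $k'$ embeds into $\Q_5$, where $q$ has no zero because $2$ is not a square modulo $5$. The field $F$ has $2$-cohomological dimension at most $3$~\cite[Chapter~II, \S4]{Serre}. Let $I$ be the fundamental ideal of the Witt ring of $F$. By the Milnor conjecture, proved in~\cite{Voe,OVV}, we have $I^4/I^5\cong H^4(F,\Z/2)=0$. Hence the four-fold Pfister form~\eqref{eq:pf} belongs to $I^5$. By the Arason--Pfister theorem~\cite[Chapter~X, \S5]{Lam}, a form of positive dimension in $I^5$ that has no zero has dimension at least $32$. The dimension of~\eqref{eq:pf} is $16$.
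\end{proof}

Let $E$ be the elliptic curve $Y^2Z=X^3+XZ^2+Z^3$ with origin $(0:1:0)$. Its $j$-invariant $6912/31$ is not an integer, so its endomorphism ring over $\CC$ is $\Z$. For $j=1,2$, put
\[
r_j=\sqrt{a_j^3+a_j+1},\qquad \pi_j=(a_j:r_j:1).
\]
Then $K_1=k'(a_1,a_2,r_1,r_2)$ is the function field of $E\times E$ over $k'$, and $\pi_1,\pi_2\in E(K_1)$ are the two projections. A rational map between abelian varieties is a translate of a homomorphism, so
\begin{equation}\label{eq:MW}
E(K_1)=E(k')\oplus\Z\pi_1\oplus\Z\pi_2.
\end{equation}
For integers $m_1,m_2$, we write $[m_1,m_2]=2m_1\pi_1+2m_2\pi_2$.

Let $E_j$ be the elliptic curve $r_j^2Y^2Z=X^3+XZ^2+Z^3$ over $K_0$. The map $\iota_j(X:Y:Z)=(X:r_jY:Z)$ is a homomorphism $E_j(K_0)\to E(K_1)$ that sends $(a_j:1:1)$ to $\pi_j$. The automorphism of $K_1$ that changes only the sign of $r_j$ negates every point in the image of $\iota_j$. In~\eqref{eq:MW}, it negates $\pi_j$ and fixes the other two summands. Subtracting from a point its conjugate, we obtain
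\begin{equation}\label{eq:twist}
2\iota_1(E_1(K_0))=\{[m,0]\mid m\in\Z\},\qquad 2\iota_2(E_2(K_0))=\{[0,m]\mid m\in\Z\}.
\end{equation}

For points $P=(X:Y:Z)$ and $\tilde P=(\tilde X:\tilde Y:\tilde Z)$ of $E$, consider the quadratic form
\[
q_{P,\tilde P}=Y\tilde Y\,q(\bw_1)+X\tilde Y\,q(\bw_2)+Y\tilde X\,q(\bw_3)+X\tilde X\,q(\bw_4).
\]

\begin{lemma}\label{lem:det}
Let $P=[m_1,m_2]$ and $\tilde P=[\tilde m_1,\tilde m_2]$. Then $q_{P,\tilde P}$ has a zero over $K_1$ if and only if $m_1\tilde m_2=m_2\tilde m_1$.
\end{lemma}

\begin{proof}
If one of the integer vectors is zero, then $X\tilde X=0$ and both conditions hold. Otherwise, both points are nonconstant, and $q_{P,\tilde P}$ is proportional to~\eqref{eq:pf} with $g=X/Y$ and $\tilde g=\tilde X/\tilde Y$.

If $m_1\tilde m_2=m_2\tilde m_1$, then $P$ and $\tilde P$ are integer multiples of one nonconstant point. The affine coordinates of that point generate the function field of a curve over $k'$. This field contains $g$ and $\tilde g$, so Lemma~\ref{lem:q} gives a zero.

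If $m_1\tilde m_2\neq m_2\tilde m_1$, then $(P,\tilde P)\colon E\times E\to E\times E$ is an isogeny and hence is \'etale. Since $X/Y$ is a local parameter at the origin of $E$, the functions $g,\tilde g$ are local parameters at the origin of $E\times E$. Thus $K_1\subset k'((g))((\tilde g))$, a field with value group $\Z^2$ and residue field $k'$. Since $q$ has no zero over $k'$, its value at a nonzero vector is nonzero and has valuation in $2\Z^2$. Therefore, the nonzero terms of~\eqref{eq:pf} have distinct valuations, and~\eqref{eq:pf} has no zero.
\end{proof}

\begin{proposition}\label{prop:forms}
Let $S\subset\mathbb N$ be recursively enumerable. There are positive integers $N$ and $D$ and an algorithm that, given $n\in\mathbb N$, computes a form $\Phi_n\in\Q(a_1,a_2)[X_1,\ldots,X_N]$ of degree $D$ such that $\Phi_n$ has a zero over $K_0$ if and only if $n\in S$.
\end{proposition}

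\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, $S$ is Diophantine. After introducing unknowns for intermediate results, we obtain a finite system of equations
\begin{equation}\label{eq:dioph}
\ell_{j1}(\mathbf m)\,\ell_{j2}(\mathbf m)=\ell_{j3}(\mathbf m)
\end{equation}
in $\mathbf m=(m_1,\ldots,m_p)$, where the $\ell$'s have degree at most one and integer coefficients, such that $n\in S$ if and only if there is an integer solution with $m_1=n$.

Take unknown points $A_i\in E_1(K_0)$ and $B_i\in E_2(K_0)$ for $1\leqslant i\leqslant p$. By~\eqref{eq:twist}, we have $2\iota_1(A_i)=[m_i,0]$ and $2\iota_2(B_i)=[0,\tilde m_i]$ for some integers $m_i,\tilde m_i$, and all choices of these integers occur. For each of the pairs
\[
(P,\tilde P)=\bigl([m_i,\tilde m_i],\,[1,1]\bigr)\quad\text{and}\quad(P,\tilde P)=\bigl([\ell_{j1}(\mathbf m),1],\,[\ell_{j3}(\mathbf m),\ell_{j2}(\tilde{\mathbf m})]\bigr),
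\]
introduce an unknown $K_1$-point of a projective space and require it to be a zero of $q_{P,\tilde P}$. By Lemma~\ref{lem:det}, these points exist if and only if $\tilde{\mathbf m}=\mathbf m$ and~\eqref{eq:dioph} holds.

Each of the points $P,\tilde P$ is obtained from the $A_i$ and $B_i$ by a morphism $E_1^p\times E_2^p\to E$ defined over $\Q(a_1,a_2,r_1,r_2)$. Hence our conditions define a closed subset of a product of projective spaces. Fix multihomogeneous equations for it over this field. They do not depend on $n$.

A basis of $K_1$ over $K_0$ consists of $1,r_1,r_2,r_1r_2$ and, if $k'\neq k$, their products with $\sqrt{-1}$. Expand the $K_1$-valued unknowns and all the equations in this basis. We get multihomogeneous equations over $\Q(a_1,a_2)$ whose unknowns are $K_0$-points of projective spaces. Add the three linear equations saying that $A_1$ is the $n$-th multiple of $(a_1:1:1)$ in $E_1(K_0)$. The Segre embedding turns the result into a system of forms that has a common zero over $K_0$ if and only if $n\in S$. The number of variables, the number of forms, and their degrees do not depend on $n$.

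Finally, two forms can be raised to powers so that their degrees agree. For forms $\Phi,\Psi$ of equal degree, the common zeros over $K_0$ are the zeros of $\Phi^2-c\Psi^2$. Repeating this step gives a single form.
\end{proof}

\subsection{From zeros of a form to unirationality}\label{sec:uni}
We use Notation~\ref{not:par} with arbitrary $\lambda$. Let $F=K(\bm\omega)$ be a rational extension of $K$. Then $F=K_0(\bm\omega)(s)$, and we write $\ord$ for the order at $s=0$. Neither $s$ nor $b^2=s+c$ is a square in $F$. We call an element of $F$ a \emph{norm} if it equals $A^2-b^2B^2$ for some $A,B\in F$. A product of norms is a norm.

The next lemma is an instance of a classical way to express integrality by quadratic forms, going back to J.~Robinson~\cite{Rob}.

\begin{lemma}\label{lem:bounded}
If $e\in F$ and $1-se^2$ is a norm, then $\ord e\geqslant0$.
\end{lemma}

\begin{proof}
The value of $b^2$ at $s=0$ is $c$, which is not a square in $K_0(\bm\omega)$. Hence $\ord(A^2-b^2B^2)=2\min(\ord A,\ord B)$. If $\ord e<0$, then $\ord(1-se^2)=1+2\ord e$ is odd.
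\end{proof}

The following lemma allows us to move a point while preserving two norm conditions. It is an explicit relative of the unirationality of Ch\^atelet surfaces with a rational point~\cite{CTSSD}.

\begin{lemma}\label{lem:two}
Let $p_1,p_2\in F[X]$ have degree at most two, and let $p_1(0)$ and $p_2(0)$ be nonzero norms. Let $\tau$ be a new indeterminate. Then there is $\theta\in F(\tau)\setminus F$ such that $p_1(\theta)$ and $p_2(\theta)$ are norms in $F(\tau)$.
\end{lemma}

\begin{proof}
Write $p_i/p_i(0)=1+\alpha_iX+\beta_iX^2$ and put
\[
\eta_i=\frac{\alpha_i-1}{2},\qquad \varepsilon=\frac{(\eta_1^2-\beta_1)-(\eta_2^2-\beta_2)}{b^2},\qquad \rho_1=\frac{\tau+\varepsilon/\tau}{2},\qquad\rho_2=\frac{\tau-\varepsilon/\tau}{2}.
\]
Since $\rho_1^2-\rho_2^2=\varepsilon$, the element $\eta_i^2-\beta_i-b^2\rho_i^2$ does not depend on $i$. It has a pole at $\tau=\infty$, so it is not in $F$. Let $\theta$ be its inverse. Then, for $i=1,2$,
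\[
(1+\eta_i\theta)^2-b^2(\rho_i\theta)^2=1+(\alpha_i-1)\theta+\Bigl(\beta_i+\frac1\theta\Bigr)\theta^2=\frac{p_i(\theta)}{p_i(0)}.\qedhere
\]
\end{proof}

We now describe the construction. The idea is to perturb each occurrence of each variable in a form by its own factor $1+se$. By Lemma~\ref{lem:bounded}, such perturbations disappear at $s=0$. On the other hand, the perturbed form has degree at most one in each $e$, which makes Lemma~\ref{lem:two} applicable.

Let $\Phi\in\Q(\ba)[X_1,\ldots,X_N]$ be a form of degree $D\geqslant1$. Define an $N\times N$ matrix $T$ by
\[
(T\mathbf X)_i=X_i+sX_1+s^2X_2+\cdots+s^NX_N.
\]
Both $T$ and $T^{-1}$ are regular at $s=0$ and are equal to the identity there. Write
\[
\Phi(T^{-1}\mathbf X)=\sum_{I\in\{1,\ldots,N\}^D}c_I\,X_{I_1}\cdots X_{I_D},
\]
where $c_I=0$ unless $I$ is nondecreasing. Then $c_I\in\Q(\ba,s)$ and $\ord c_I\geqslant0$.

Take indeterminates $\bm\xi=(\xi_1,\ldots,\xi_N)$ and $e_{I,l}$, where $I\in\{1,\ldots,N\}^D$ and $1\leqslant l\leqslant D$. We also list the $e_{I,l}$ as $\be=(e_1,\ldots,e_M)$, where $M=DN^D$. Put
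\begin{equation}\label{eq:G}
e_0=G(\bm\xi,\be):=\frac{1}{s\,\xi_1^D}\sum_Ic_I\prod_{l=1}^D(1+se_{I,l})\,\xi_{I_l},\qquad \nu_j=1-se_j^2\quad(0\leqslant j\leqslant M).
\end{equation}
With further indeterminates $z_0,\ldots,z_M$, let
\[
\cL=L(\bm\xi,\be,z_0,\ldots,z_M).
\]
This is a rational extension of $L$ of transcendence degree $d=N+2M+1$. Let $\sigma$ be the involution of $\cL$ over $K(\bm\xi,\be)$ given by
\[
\sigma(b)=-b,\qquad\sigma(z_j)=\nu_j/z_j,
\]
and let $\cF$ be its fixed field. The elements
\begin{equation}\label{eq:gens}
\bm\xi,\qquad\be,\qquad A_j=\frac{z_j+\nu_j/z_j}{2},\qquad B_j=\frac{z_j-\nu_j/z_j}{2b}\qquad(0\leqslant j\leqslant M)
\end{equation}
are fixed by $\sigma$, and together with $b$ they generate $\cL$ over $K$. Since $[\cL:\cF]=2$, they generate $\cF$ over $K$. The $d$ elements $\bm\xi,\be,A_0,\ldots,A_M$ form a transcendence basis of $\cF$ over $K$.

\begin{proposition}\label{prop:uni}
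The field $\cF$ is unirational over $K$ if and only if $\Phi$ has a zero over $K_0$.
\end{proposition}

\begin{proof}
Suppose that $\cF\subset F=K(\bm\omega)$. Each $\nu_j=A_j^2-b^2B_j^2$ is a norm in $F$. By Lemma~\ref{lem:bounded}, $\ord e_j\geqslant0$ for $0\leqslant j\leqslant M$. The relation
\[
se_0\,\xi_1^D=\sum_Ic_I\prod_{l=1}^D(1+se_{I,l})\,\xi_{I_l}
\]
is homogeneous in $\bm\xi$, so we may multiply $\bm\xi$ by a power of $s$ to achieve $\min_i\ord\xi_i=0$. Setting $s=0$ now gives a zero of $\Phi$ over $K_0(\bm\omega)$. Since $K_0$ is infinite, a suitable specialization of $\bm\omega$ gives a zero over $K_0$.

Conversely, let $P\in K_0^N$ be a zero of $\Phi$. Every coordinate of $TP$ is nonzero, since its coefficients of $s,\ldots,s^N$ are $P_1,\ldots,P_N$. For a rational extension $F$ of $K$, call a point $(\hat{\bm\xi},\hat\be)\in(F^*)^N\times F^M$ \emph{admissible} if
\[
\hat\nu_j:=1-s\hat e_j^{\,2}\ \text{ is a norm in $F$ for all }0\leqslant j\leqslant M,\quad\text{where }\hat e_0:=G(\hat{\bm\xi},\hat\be).
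\]
The $\hat\nu_j$ are always nonzero because $s$ is not a square in $F$.

\emph{Claim: for every $0\leqslant j\leqslant M$, there is an admissible point over some rational extension of $K$ such that $\hat\xi_1,\ldots,\hat\xi_N,\hat e_1,\ldots,\hat e_j$ are algebraically independent over $K$.}

For $j=0$, take $F=K(\tau_1,\ldots,\tau_N)$ and put
\[
\phi_i=\frac{2\tau_i}{1+s\tau_i^2},\qquad\hat\xi_i=\frac{(TP)_i}{1+s\phi_i},\qquad\hat e_{I,l}=\phi_{I_l}.
\]
Each $\hat\xi_i$ is a nonconstant function of $\tau_i$ alone, so the $\hat\xi_i$ are algebraically independent. The sum in~\eqref{eq:G} becomes $\Phi(T^{-1}TP)=0$, so $\hat e_0=0$ and $\hat\nu_0=1$. The remaining $\hat\nu$'s are squares, because
\[
1-s\phi_i^2=\left(\frac{1-s\tau_i^2}{1+s\tau_i^2}\right)^2.
\]

Let $j\geqslant1$, and take a point over $F$ as in the claim for $j-1$. The function $G$ has degree at most one in $e_j$. Thus, replacing $\hat e_j$ by $\hat e_j+X$ replaces $\hat e_0$ by $\hat e_0+\alpha X$ for some $\alpha\in F$. Among the $\hat\nu$'s, only $\hat\nu_j$ and $\hat\nu_0$ can change. They become
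\[
p_1(X)=1-s(\hat e_j+X)^2\quad\text{and}\quad p_2(X)=1-s(\hat e_0+\alpha X)^2.
\]
Take $X=\theta$ from Lemma~\ref{lem:two}. The new point is admissible over $F(\tau)$, and its coordinate $\hat e_j+\theta$ is transcendental over $F$. This proves the claim.

Take the point over $F$ given by the claim for $j=M$, and write $\hat\nu_j=\hat A_j^2-b^2\hat B_j^2$ with $\hat A_j,\hat B_j\in F$. Let $F_1=F(\omega_0,\ldots,\omega_M)$ with new indeterminates $\omega_j$, and put
\[
\hat z_j=(\hat A_j+b\hat B_j)\,\frac{\omega_j+b}{\omega_j-b}\in F_1(b).
\]
The elements $\hat{\bm\xi},\hat\be,\hat z_0,\ldots,\hat z_M$ are algebraically independent over $L$, so they define an $L$-embedding $\cL\to F_1(b)$. The nontrivial automorphism of $F_1(b)$ over $F_1$ sends $b$ to $-b$ and $\hat z_j$ to $\hat\nu_j/\hat z_j$, so it restricts to $\sigma$. Therefore, $\cF$ is mapped into $F_1$, which is a rational extension of $K$.
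\end{proof}

\subsection{From unirationality to polynomial models (proofs of Main Results~\ref{main1} and~\ref{main2})}\label{sec:models}
We keep the notation of Section~\ref{sec:uni}. List the generators~\eqref{eq:gens} as $\psi_1,\ldots,\psi_r$, starting with the transcendence basis $\psi_1,\ldots,\psi_d$. Let $h$ be a new indeterminate. Define a derivation $\delta$ of $K(\psi_1,\ldots,\psi_d,h)$ over $K$ by
\begin{equation}\label{eq:delta}
\delta\psi_1=1,\qquad\delta\psi_j=\psi_1^{j-1}\psi_j\quad(2\leqslant j\leqslant d),\qquad\delta h=h.
\end{equation}
It extends uniquely to every algebraic extension, in particular to $\cF(h)$ and $\cL(h)$. The extension to $\cL(h)$ vanishes on $L$ and preserves $\cL$. It is defined over $\Q$ and can be computed by inverting a Jacobian matrix.

\begin{lemma}\label{lem:const}
The kernel of $\delta$ on $\cL(h)$ is $L$.
\end{lemma}

\begin{proof}
Consider the polynomial ring $L(\psi_1)[h,\psi_2,\ldots,\psi_d]$. The derivation $\delta$ multiplies the monomial $h^{\alpha_1}\psi_2^{\alpha_2}\cdots\psi_d^{\alpha_d}$ by $p_\alpha=\sum_j\alpha_j\psi_1^{j-1}$. Let $A$ and $B$ be nonzero coprime elements of this ring with $\delta(A/B)=0$. Then $A$ divides $\delta A$. Comparing degrees, we get $\delta A=\rho A$ and $\delta B=\rho B$ for some $\rho\in L(\psi_1)$.

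If the monomial with exponent $\alpha$ has a nonzero coefficient $C$ in $A$ or in $B$, then $\rho=p_\alpha+\delta C/C$. The function $\delta C/C$ vanishes at $\psi_1=\infty$, so $\rho$ determines $p_\alpha$ and hence $\alpha$. Thus $A/B\in L(\psi_1)$, and then $A/B\in L$.

Now let an element of $\cL(h)$ be killed by $\delta$. The coefficients of its minimal polynomial over $L(\psi_1,\ldots,\psi_d,h)$ are also killed by $\delta$, so the element is algebraic over $L$. It belongs to $L$ because $\cL(h)$ is a rational extension of $L$.
\end{proof}

The variable $h$ serves to clear denominators. Put
\begin{equation}\label{eq:gamma}
\bm\gamma=(\gamma_1,\ldots,\gamma_\kappa)=(a_1,\ldots,a_\lambda,\,b^2,\,h,\,h\psi_1,\ldots,h\psi_r),
\end{equation}
so that $k(\bm\gamma)=\cF(h)$.

\begin{lemma}\label{lem:poly}
Let $R$ and $\bv=(v_1,\ldots,v_d)$ be as in one of the following cases:
\begin{enumerate}[(a)]
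\item $R=\Z[\ba,b]$ and $\bv=(\bm\xi,\be,z_0,\ldots,z_M)$;
\item $R=k[\ba,b^2]$, and $K(\bv)$ is a rational extension of $K$ containing $\cF$.
\end{enumerate}
Then there is a nonzero $H\in R[\bv]$ such that, for $v_0=h/H$,
\[
\gamma_i\in R[v_0,\ldots,v_d]\quad(1\leqslant i\leqslant\kappa),\qquad h\,\delta v_j\in v_jR[v_0,\ldots,v_d]\quad(0\leqslant j\leqslant d).
\]
\end{lemma}

\begin{proof}
In case~(b), the extension $K(\bv)/\cF$ is algebraic, so $\delta$ extends to $K(\bv,h)$ and preserves $K(\bv)$. In both cases, let $Q\in R[\bv]$ be a common denominator of $\psi_1,\ldots,\psi_r$ and $\delta v_1,\ldots,\delta v_d$. Put $H=(v_1\cdots v_dQ)^2$. Since $h=v_0H$, the claims about the $\gamma_i$ and about $h\,\delta v_j$ for $j\geqslant1$ follow. Next,
\[
\delta H=2v_1\cdots v_d\cdot Q\,\delta(v_1\cdots v_dQ)\in R[\bv]\quad\text{and}\quad h\,\delta v_0=v_0^2\,(H-\delta H).\qedhere
\]
\end{proof}

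\begin{proposition}\label{prop:model}
In Notation~\ref{not:par}, there is an algorithm that takes a form $\Phi\in\Q(\ba)[X_1,\ldots,X_N]$ of degree $D\geqslant1$ and returns a model
\[
\Sigma_\Phi=\begin{cases}x_j'=x_j\,p_j(\bx,\ba,b),&0\leqslant j\leqslant d,\\ y=g(\bx,\ba,b),\end{cases}
\]
where $d=N+2DN^D+1$ and $p_j,g\in\Z[\bx,\ba,b]$, with the following properties.
\begin{enumerate}[(1)]
\item The fields of identifiable and IO-identifiable functions are both equal to $k(\ba,b^2)$.
\item The model has no rational first integrals, and its states are rational functions of the parameters, the output, and the derivatives of the output.
\item If $\Phi$ has no zero over $k(\ba)$, then $\Sigma_\Phi$ has no globally identifiable reparametrization.
\item If $\Phi$ has a zero over $k(\ba)$, then $\Sigma_\Phi$ has a globally identifiable reparametrization with $d+1$ states whose right-hand sides are polynomials over $k$ in the states, $\ba$, and $b^2$. Its parameters $\ba,b^2$ are identifiable, and its states are algebraic over $k(\bx,\ba,b)$.
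\end{enumerate}
\end{proposition}

\begin{proof}
The derivation $\Delta=h\delta$ preserves $\Q(\bm\gamma)$, because this field is algebraic over the $\delta$-stable field $\Q(\ba,b^2,\psi_1,\ldots,\psi_d,h)$. Also, $\Delta h\neq0$. By Lemma~\ref{lem:prim}, we can compute a polynomial $Y$ with integer coefficients such that $Y(\bm\gamma)$ and its $\Delta$-derivatives generate $\Q(\bm\gamma)$.

Take $v_0,\ldots,v_d$ from Lemma~\ref{lem:poly}(a) as the states $x_0,\ldots,x_d$, and define $\Sigma_\Phi$ by
\begin{equation}\label{eq:model}
v_j'=\Delta v_j\quad(0\leqslant j\leqslant d),\qquad y=Y(\bm\gamma).
\end{equation}
By that lemma, the model has the stated shape. Its differential field is $\cL(h)$ with the derivation $\Delta$, and
\begin{equation}\label{eq:obs}
k\langle y\rangle=k(\bm\gamma)=\cF(h).
\end{equation}
This field contains $K$ and does not contain $b$, so Lemma~\ref{lem:sign} gives~(1). Lemma~\ref{lem:const} and the equality $\cL(h)=\cF(h)(b)$ give~(2).

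Suppose that $\widetilde\Sigma$ is a globally identifiable reparametrization with states $\tilde\bx$. By Lemma~\ref{lem:sign} and~\eqref{eq:obs}, the field $\cF(h)$ has a $K$-embedding into $K(\tilde\bx)$. By Proposition~\ref{prop:uni}, $\Phi$ has a zero over $K_0$. This proves~(3).

Suppose that $\Phi$ has a zero over $K_0$. By Proposition~\ref{prop:uni} and Lemma~\ref{lem:dim}, $\cF$ is contained in a rational extension of $K$ of transcendence degree $d$. Define $\widetilde\Sigma$ by~\eqref{eq:model}, with the same $Y$, but with $v_0,\ldots,v_d$ from Lemma~\ref{lem:poly}(b). This is a polynomial model over $k[\ba,b^2]$. Its differential field is a finite differential extension of $(\cF(h),\Delta)$, and its output is the same element $Y(\bm\gamma)$ of $\cF(h)$. Now~(4) follows from Lemma~\ref{lem:sign} and~\eqref{eq:obs}.
\end{proof}

\begin{theorem}[Main Result~\ref{main1}]\label{thm:1}
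Let $S\subset\mathbb N$ be recursively enumerable. There is a computable sequence of models $\Sigma_n$, $n\in\mathbb N$, with the following properties.
\begin{enumerate}[(1)]
\item The models are polynomial with integer coefficients and have parameters $a_1,a_2,b$, one output, no inputs, and the same number of states.
\item The models have no rational first integrals, and their fields of identifiable and IO-identifiable functions are equal to $k(a_1,a_2,b^2)$.
\item If $n\in S$, then $\Sigma_n$ has a polynomial globally identifiable reparametrization with the same number of states. If $n\notin S$, then it has no globally identifiable reparametrization.
\end{enumerate}
In particular, the reparametrization problem is undecidable.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:model} to the forms $\Phi_n$ from Proposition~\ref{prop:forms}. The number of states depends only on $N$ and $D$. For the last statement, take for $S$ a set that is not recursive.
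\end{proof}

\begin{theorem}[Main Result~\ref{main2}]\label{thm:2}
Let $k$ and $\lambda$ be as in Notation~\ref{not:par}. Suppose that the reparametrization problem is decidable for polynomial models with $\lambda+1$ parameters, one output, and no inputs. Then it is decidable whether a finite system of forms over $\Q(\ba)$ has a common zero over $k(\ba)$. If $k=\Q$ and $\lambda=0$, then it is decidable whether a system of polynomial equations over $\Q$ has a rational solution.
\end{theorem}

\begin{proof}
Combine the forms into one as at the end of the proof of Proposition~\ref{prop:forms}, and apply Proposition~\ref{prop:model}. For $k=\Q$ and $\lambda=0$, this decides the existence of rational points on projective varieties over $\Q$. Poonen~\cite{Poonen} proved that an algorithm deciding the existence of rational points on smooth projective varieties over a number field yields one for all varieties over that field.
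\end{proof}

\subsection{Quadratic models (proof of Main Result~\ref{main3})}
The models in this subsection are linear systems in which some coefficients are parameters and others are constant states, that is, quantities that vary from one experiment to another. In contrast to Theorem~\ref{thm:1}, they have first integrals, and their number of states is not fixed.

\begin{theorem}[Main Result~\ref{main3}]\label{thm:3}
Let $S\subset\mathbb N$ be recursively enumerable. There is a computable sequence of models with parameters $a_1,a_2,b$, one input, and one output, with the following properties.
\begin{enumerate}[(1)]
\item The output is a sum of states. The right-hand sides are integer polynomials of total degree at most two in the states, parameters, and input.
\item The fields of identifiable and IO-identifiable functions are equal to $k(a_1,a_2,b^2)$.
\item The $n$-th model has a polynomial globally identifiable reparametrization if $n\in S$, and it has no globally identifiable reparametrization if $n\notin S$.
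\end{enumerate}
\end{theorem}

\begin{proof}
Apply the construction of Section~\ref{sec:uni} to $\Phi_n$. By Lemma~\ref{lem:poly}(a), the elements~\eqref{eq:gamma} are nonzero polynomials in $\Z[a_1,a_2,b,v_0,\ldots,v_d]$. Let $\ell$ be $\kappa$ plus the largest of their total degrees.

Introduce states $v_0,\ldots,v_d$ with $v_j'=0$. Write each term of each $\gamma_i$ as $C\chi_1\cdots\chi_{\ell-i}$, where $C\in\Z\setminus\{0\}$ and each $\chi_j$ is one of $1,a_1,a_2,b,v_0,\ldots,v_d$. For each such term, introduce its own chain of states
\[
\zeta_1'=Cu,\qquad\zeta_{j+1}'=\chi_j\zeta_j\quad(1\leqslant j\leqslant\ell-i).
\]
Let $y$ be the sum of the last states of all the chains. Then~(1) holds, and
\begin{equation}\label{eq:linio}
y^{(\ell)}=\gamma_1u+\gamma_2u'+\cdots+\gamma_\kappa u^{(\kappa-1)}.
\end{equation}
As in~\cite{OPT}, we recover the coefficients using a Wronskian. The $\gamma_i$ have zero derivative, and the Wronskian of $u,\ldots,u^{(\kappa-1)}$ is nonzero. Hence~\eqref{eq:linio} and its first $\kappa-1$ derivatives show that $\gamma_i\in k\langle y,u\rangle$. Therefore,
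\begin{equation}\label{eq:obs2}
k\langle y,u\rangle=\cF(h)\bigl(y,\ldots,y^{(\ell-1)},u,u',\ldots\bigr).
\end{equation}

Fix one chain for $\gamma_1$. It has length $\ell$. For $j<\ell$, the derivative $y^{(j)}$ has degree one in the chain states, and the only state of the fixed chain that it involves is $\zeta_{\ell-j}$, with a nonzero coefficient. Thus $y,\ldots,y^{(\ell-1)},u,u',\ldots$ are algebraically independent over $\cL(h)$. In particular, the field~\eqref{eq:obs2} does not contain $b$, and Lemma~\ref{lem:sign} gives~(2).

A globally identifiable reparametrization embeds~\eqref{eq:obs2} into a purely transcendental extension of $K$. Since $\cF$ is finitely generated, it is then unirational over $K$, and $n\in S$ by Propositions~\ref{prop:forms} and~\ref{prop:uni}.

Conversely, let $n\in S$. By Proposition~\ref{prop:uni} and Lemmas~\ref{lem:dim} and~\ref{lem:poly}(b), there is a $K$-embedding of $\cF(h)$ into a rational extension $K(\tilde v_0,\ldots,\tilde v_d)$ under which the $\gamma_i$ become polynomials. Put $\gamma_j=0$ for $j>\kappa$ and $w_0=0$, and consider the model over $K$
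\[
\tilde v_0'=\cdots=\tilde v_d'=0,\qquad w_j'=w_{j-1}+\gamma_ju\quad(1\leqslant j\leqslant\ell),\qquad y=w_\ell.
\]
It satisfies~\eqref{eq:linio}, and hence~\eqref{eq:obs2}. Its elements $y,\ldots,y^{(\ell-1)},u,u',\ldots$ are again algebraically independent over $\cF(h)$. So the fields~\eqref{eq:obs2} of the two models are isomorphic by a differential isomorphism that fixes $\cF(h)$, $y$, and $u$. By Lemma~\ref{lem:sign}, the new model is a globally identifiable reparametrization.
\end{proof}

\subsection{Consequences for algorithms (proofs of Corollaries~\ref{cor:bound} and~\ref{cor:uni})}\label{sec:cor}
Let $S$ be recursively enumerable and not recursive, and let $\Sigma_n$ be the models from Theorem~\ref{thm:1}. By~\eqref{eq:obs}, the input-output equation $\Psi_n$ of $\Sigma_n$ has order $d+1$. It can be computed by elimination and normalized to have coefficients in $\Q[a_1,a_2,b^2]$. A model over $K$ with output $\tilde y$ is a globally identifiable reparametrization of $\Sigma_n$ if and only if its input-output equation is $\Psi_n$, that is,
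\begin{equation}\label{eq:test}
\Psi_n(\tilde y)=0\quad\text{and}\quad\tilde y,\ldots,\tilde y^{(d)}\text{ are algebraically independent over }K.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
Once the number of states and the degrees are bounded, a model over $K$ is described by finitely many coefficients from $k$. By the Jacobian criterion, \eqref{eq:test} and the nonvanishing of the denominators form a computable Boolean combination of polynomial equations over $\Q$ in these coefficients. Solvability of such a condition over $\overline\Q$, $\RR$, or $\CC$ is decidable by Tarski's theorem. Hence a computable $B$ would decide membership in $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uni}]
Put $a_3=b^2$. For~(1), use the polynomials $\Psi_n$. For~(2), use the variety over $K$ with generic point~\eqref{eq:gens}, constructed from $\Phi_n$. Its equations can be computed by elimination. Its function field is $\cF$ over $K$ and is the rational extension $\cL$ over $K(b)$. By Propositions~\ref{prop:forms} and~\ref{prop:uni}, it is unirational over $K$ if and only if $n\in S$.
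\end{proof}

\appendix[General facts about models and function fields]

\subsection{Models with a parameter that is identifiable up to sign}
\begin{lemma}\label{lem:sign}
In Notation~\ref{not:par}, let $\Sigma$ be a model over $L$ such that $k\langle\by,\bu\rangle$ contains $K$ and does not contain $b$. Then its fields of identifiable and IO-identifiable functions are equal to $K$. A model $\widetilde\Sigma$ over $K$ with outputs $\tilde\by$ is a globally identifiable reparametrization of $\Sigma$ if and only if there is a differential $K$-isomorphism $K\langle\by,\bu\rangle\to K\langle\tilde\by,\bu\rangle$ sending $\by$ to $\tilde\by$ and fixing $\bu$.
\end{lemma}

\begin{proof}
The field of identifiable functions is $K$ because $[L:K]=2$. Put $J=J_\Sigma\cap K\{\by,\bu\}$. Since $1$ and $b$ are linearly independent over $K\langle\by,\bu\rangle$, we have $J_\Sigma=J\oplus bJ$. So the field $K'$ of IO-identifiable functions is contained in $K$.

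Conversely, let $\beta\in K$. Then $A-\beta B\in J_\Sigma$ for some $A,B\in k\{\by,\bu\}$ with $B\notin J_\Sigma$. Suppose that $\beta\notin K'$, and extend $1,\beta$ to a basis of $L$ over $K'$. Since $J_\Sigma$ is generated over $K'$, it contains the components of each of its elements with respect to this basis. This gives $B\in J_\Sigma$, a contradiction. Hence $K'=K$.

Finally, $J_{\widetilde\Sigma}$ generates the ideal $J_{\widetilde\Sigma}\oplus bJ_{\widetilde\Sigma}$ of $L\{\by,\bu\}$. This ideal equals $J_\Sigma$ if and only if $J_{\widetilde\Sigma}=J$, which is equivalent to the existence of the isomorphism.
\end{proof}

\subsection{Choosing a single output}
The next lemma is a form of the differential primitive element theorem~\cite{Pog} in which the primitive element is a polynomial in given generators. We prove it by the dimension count familiar from Takens' embedding theorem~\cite{Takens}.

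\begin{lemma}\label{lem:prim}
Let $\Q(\bm\gamma)=\Q(\gamma_1,\ldots,\gamma_\kappa)$ be a subfield of a rational extension of $\Q$. Let $m$ be its transcendence degree, and let $\Delta$ be a nonzero derivation of it. Then one can compute $Y\in\Z[X_1,\ldots,X_\kappa]$ such that $y=Y(\bm\gamma)$ satisfies $\Q(y,\Delta y,\ldots,\Delta^my)=\Q(\bm\gamma)$.
\end{lemma}

\begin{proof}
We may assume that $\Delta\gamma_1\neq0$. Consider the irreducible $m$-dimensional variety in $\CC^\kappa$ with generic point $\bm\gamma$. Let $V$ be a dense affine open subset of it on which $\Delta$ is regular and $\Delta\gamma_1$ does not vanish. Let $\Pi$ be the space of complex polynomials in $X_1,\ldots,X_\kappa$ of degree at most $2m+1$. For $P\in V$, define a linear map
\[
\Lambda_P\colon\Pi\to\CC^{m+1},\qquad Y\mapsto\bigl(Y(P),(\Delta Y)(P),\ldots,(\Delta^mY)(P)\bigr).
\]

Let $P\neq\tilde P$ be points of $V$, and choose a polynomial $U$ of degree one with $U(P)=1$ and $U(\tilde P)=0$. For $0\leqslant i\leqslant m$, put $Y_i=U^{m+1}(X_1-P_1)^i$. By the Leibniz rule, $\Lambda_{\tilde P}(Y_i)=0$. Moreover, $(\Delta^jY_i)(P)$ is zero for $j<i$ and is equal to $i!\,(\Delta\gamma_1)(P)^i\neq0$ for $j=i$. Hence $\Lambda_P-\Lambda_{\tilde P}$ is surjective.

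It follows that the triples $(P,\tilde P,Y)$ with $P\neq\tilde P$ and $\Lambda_P(Y)=\Lambda_{\tilde P}(Y)$ form a variety of dimension $\dim\Pi+m-1$. For $Y$ in a dense open subset of $\Pi$, its fiber over $Y$ has dimension at most $m-1$. Choose such a $Y$ with integer coefficients. Then the map $P\mapsto\Lambda_P(Y)$ is injective on a dense open subset of $V$. In characteristic zero, it is therefore birational onto its image. Since it is defined over $\Q$, this gives the equality of fields.

To compute $Y$, enumerate the integer polynomials $Y$ together with tuples of rational expressions in $y,\ldots,\Delta^my$, until a tuple evaluates to $\bm\gamma$.
\end{proof}

\subsection{Parametrizations with the least number of variables}
We include the proof of the following standard fact for completeness.

\begin{lemma}\label{lem:dim}
Let $K$ have characteristic zero, and let $\cF$ be unirational over $K$ of transcendence degree $d$. Then $\cF$ has a $K$-embedding into a rational extension of $K$ of transcendence degree $d$.
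\end{lemma}

\begin{proof}
Let $W$ be an affine variety over $K$ with function field $\cF$. There is a dominant rational map from an affine space to $W$. Since $K$ is infinite of characteristic zero, there is a $K$-point at which the map is defined and its differential has rank $d$. Choose a $d$-dimensional affine subspace over $K$ through this point on whose tangent space the differential is injective. The restriction of the map to this subspace is dominant.
\end{proof}

\end{document}
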